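\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local Realistic Model for Bulk-Ensemble NMR\\
with Tens of Thousands of Nuclear Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every density operator in the largest ball of states
centered on the maximally mixed state has a local realistic
hidden-variable model for all local measurements, whatever the number
and dimensions of the subsystems. This gives a model for the pseudopure
states and unitary dynamics of room-temperature NMR up to more than
34\,000 nuclear spins. The previous limits were 12 spins for the model of
Menicucci and Caves and 38 spins from separability bounds. The range of
mixing parameters covered is optimal to within a factor of 8, and from
100 spins onward it includes entangled NMR states. The description of the
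dynamics still uses exponentially many hidden variables.
\end{abstract}

\maketitle

Liquid-state nuclear magnetic resonance (NMR) runs quantum algorithms on
states that are almost completely random~\cite{NMR}. Each molecule in the
sample carries a register of nuclear spins, or {\it qubits}. All the
registers are driven by the same pulses, and the output is an average
over the sample. At room temperature the spins are so weakly polarized
that the intended computation is carried by a minute deviation from the
maximally mixed state. One would like to know how large such a
{\it bulk-ensemble\/} processor must be before its correlations defy
classical explanation.

The first answers came from the study of entanglement. Braunstein
{\it et al.}~\cite{Braunstein} showed that the states of small NMR
registers are {\it separable}, i.e., mixtures of product states.
Following work of Schack and Caves~\cite{SC}, Menicucci and
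Caves~\cite{MC} used this fact to build a local realistic hidden-variable
(LRHV) model for the states and dynamics of up to about 12 qubits.
Gurvits and Barnum then proved that a {\it bipartite\/} state $\hat\rho$
of total dimension $D$ is separable whenever~\cite{GB02}
\begin{equation}
\tr\hat\rho^2\le\frac1{D-1}\;.
\label{eq:ball}
\end{equation}
This is the largest Hilbert-Schmidt ball about $\hat1/D$ in which all
unit-trace Hermitian operators are positive. For many qubits they found
smaller separable balls, which raised the NMR limit to 23 and then 36
qubits~\cite{GB05}. Hildebrand's refinement~\cite{Hildebrand} gives 38 at
the polarization assumed in Ref.~\cite{MC}. Little more can be had in
this way, because Aubrun and Szarek~\cite{AS} showed that the largest
separable ball is indeed exponentially smaller than the
ball~(\ref{eq:ball}).

Separability is not necessary for local realism. Werner~\cite{Werner}
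found entangled states with LRHV models, and such models are now known
for noisy bipartite states~\cite{Almeida} and for particular multipartite
families~\cite{multi}. Loubenets~\cite{Loubenets} derived locality bounds
for $N$ noisy $d$-level systems without passing through separability. For
the Greenberger-Horne-Zeilinger (GHZ) state mixed with white noise, for
example, her bound allows the GHZ state a weight
$[1+2d^{N-1}(d-1)^{N-1}]^{-1}$. A model for a processor, however, must
cover every state the processor can reach. To our knowledge, no result of
this kind has taken the NMR limit beyond the separable ball.

In this Letter we prove that {\it every state in the
ball~(\ref{eq:ball}) has an LRHV model for all local generalized
measurements, for any number of subsystems of any finite dimensions}. An
arbitrary $N$-qudit state mixed with white noise is therefore local up to
weight $1/(d^N-1)$, and the NMR limit becomes 34\,657 qubits. We add one
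subsystem at a time to the cone generated by a ball, a method taken from
Refs.~\cite{GB05,Hildebrand}. There the radius shrinks at every step. Our
observation is that it need not shrink at all if the added subsystem is
allowed to respond to measurements as in Werner's model. For the dynamics
we use the updating rule of Ref.~\cite{MC}, and we inherit its
inefficiency.

A bulk-ensemble computation on $N$ spins uses states of the form
\begin{equation}
\hat\rho=(1-\epsilon)\hat1/D+\epsilon\hat\rho_1\;,\qquad D=2^N\;,
\label{eq:pp}
\end{equation}
which are called {\it pseudopure\/} if $\hat\rho_1$ is pure. Unitary
operations change $\hat\rho_1$ and leave $\epsilon$ alone, and the
readout yields expectation values of products of spin components. Since
$\tr\hat\rho^2\le[1+\epsilon^2(D-1)]/D$, all the states~(\ref{eq:pp}) lie
in the ball~(\ref{eq:ball}) when
\begin{equation}
\epsilon\le\frac1{2^N-1}\;.
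\label{eq:eps}
\end{equation}
For comparison, the model of Ref.~\cite{MC} requires
$\epsilon\le(1+2^{2N-1})^{-1}$, and Hildebrand's ball requires
$\epsilon\le[\frac{17}{54}3^N(2^N-1)]^{-1/2}$.

The value of $\epsilon$ is set by the thermal polarization
$\alpha=2\times10^{-5}$. With the customary estimate
$\epsilon=\alpha N/2^N$, Eq.~(\ref{eq:eps}) holds up to
$N=1/\alpha=50\,000$. That estimate is only first order in $\alpha N$, so
we use an exact bound. The thermal state
$[(\hat1+\alpha\hat\sigma_z)/2]^{\otimes N}$ has largest eigenvalue
$(1+\alpha)^N/D$, which cannot be increased by averaging over unitary
operations. A pseudopure state has largest eigenvalue
$[1+(D-1)\epsilon]/D$. Preparation by averaging thus gives
\begin{equation}
\epsilon\le\frac{(1+\alpha)^N-1}{2^N-1}\;,
\label{eq:prep}
\end{equation}
with equality if one averages over permutations of the excited
levels~\cite{KCL}. Condition~(\ref{eq:eps}) is then met as long as
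$(1+\alpha)^N\le2$, i.e., for $N\le34\,657$.

To prepare for the construction, consider $N$ subsystems of dimensions
$d_r\ge2$, with $D=d_1\cdots d_N$. A measurement $M$ on a subsystem is a
positive-operator-valued measure (POVM) with finitely many elements
$\hat M_o$. For now we give each subsystem a finite list of measurements.
A {\it strategy\/} for a subsystem is a table $s(o|M)$ of outcome
probabilities for the measurements on its list. With any real linear
function of strategies we associate a Hermitian operator,
\begin{equation}
f(s)=\sum_{M,o}f_{M,o}\,s(o|M)\;,\qquad
\hat f\equiv\sum_{M,o}f_{M,o}\,\hat M_o\;.
\end{equation}
Constants count as linear functions because strategies are normalized. A
{\it Bell inequality\/} is a multilinear function $B(s_1,\ldots,s_N)$
that is nonnegative for all strategies. Substituting POVM elements for
probabilities in all $N$ arguments gives the Bell operator $\hat B$, and
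$\hat\rho$ violates the inequality if $\tr(\hat\rho\hat B)<0$.

Two kinds of strategy will be needed for a subsystem of dimension $d$.
The {\it Born strategy\/} of a state $\hat\tau$ is
$s_{\hat\tau}(o|M)=\tr(\hat\tau\hat M_o)$, for which
$f(s_{\hat\tau})=\tr(\hat\tau\hat f)$. The {\it Werner strategies\/}
$\xi_\psi$ are labelled by pure states and satisfy
\begin{equation}
\int d\psi\,\xi_\psi(o|M)\,|\psi\rangle\langle\psi|
=\frac1{d^2}\left(\frac{d+1}{d}\,\tr(\hat M_o)\,\hat1-\hat M_o\right),
\label{eq:werner}
\end{equation}
where $d\psi$ is the uniform probability measure. The existence of
strategies satisfying Eq.~(\ref{eq:werner}) is the one substantial result
we import. It is due to Werner for projective measurements in any
dimension~\cite{Werner,WJD}, to Zhang and Chitambar and to Renner for all
qubit POVMs~\cite{qubitPOVM}, and to Zhang and Chen for all POVMs in any
dimension~\cite{ZC}. The last of these, a recent preprint, is needed only
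for nonprojective measurements with $d\ge3$. For any Hermitian $\hat Y$,
Eq.~(\ref{eq:werner}) gives
\begin{equation}
d^2\!\int d\psi\,f(\xi_\psi)\,\langle\psi|\hat Y|\psi\rangle
=\frac{d+1}{d}\tr\hat f\,\tr\hat Y-\tr(\hat f\hat Y)
\equiv W(\hat f,\hat Y)\;.
\label{eq:W}
\end{equation}

The construction rests on the following lemma about a single subsystem.
{\it Let $f$ and $F=(F_1,\ldots,F_m)$ be linear functions such that the
Euclidean length of $F$ obeys $|F(s)|\le f(s)$ for all strategies $s$.
Then}
\begin{equation}
\sum_k\tr\hat F_k^2\le(\tr\hat f)^2\;.
\label{eq:lemma}
\end{equation}

We first put the lemma in a normal form. The Born strategy of $\hat1/d$
shows that $|\tr\hat F|\le\tr\hat f$. We may take this inequality to be
strict, by adding to $f$ a positive constant that is sent to zero at the
end. Rotate $F$ so that $\tr\hat F_k=0$ for $k\ge2$, and rescale $f$ and
$F$ together so that $(\tr\hat f)^2-(\tr\hat F_1)^2=d^2$. With
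$t=\tr(\hat f+\hat F_1)/d$, define
\begin{equation}
P=(f+F_1)/t\;,\qquad Q=t(f-F_1)\;,\qquad V=(F_2,\ldots,F_m)\;.
\end{equation}
For every strategy we have
\begin{equation}
P\ge0\;,\qquad Q\ge0\;,\qquad|V|^2\le PQ\;.
\label{eq:PQV}
\end{equation}
The operators $\hat P$ and $\hat Q$ are positive with trace $d$, and the
$\hat V_k$ are traceless. Introduce the nonnegative numbers
\begin{equation}
p=d^2-\tr\hat P^2,\quad q=d^2-\tr\hat Q^2,\quad
u=\tr(\hat P\hat Q),\quad z=\sum_k\tr\hat V_k^2\;.
\end{equation}
Then
$(\tr\hat f)^2-\tr\hat F_1^2=\frac14(t^2p+t^{-2}q)+\frac12(d^2+u)$, and
$t^2p+t^{-2}q\ge2\sqrt{pq}$. The lemma therefore follows from
\begin{equation}
2z\le d^2+u+\sqrt{pq}\;.
\label{eq:goal}
\end{equation}

We prove Eq.~(\ref{eq:goal}) first for $d=2$, the only case needed for
measurements on individual spins. Put $H=(P+Q)/2$ and $G=((P-Q)/2,V)$, so
that $|G|\le H$ for every strategy, and write
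\begin{equation}
\hat H=\hat1+\vec w\cdot\hat{\vec\sigma}\;,\qquad
\hat G_k=\sum_{l=1}^3T_{kl}\hat\sigma_l\;.
\end{equation}
Let $T=\sum_j\gamma_je_j\vec n_j^{\,T}$ be a singular-value
decomposition, with $\gamma_j>0$ and orthonormal sets $\{e_j\}$ and
$\{\vec n_j\}$. The Born strategies with Bloch vectors $\pm\vec n_j$ give
\begin{equation}
\gamma_j+|\vec w\cdot\vec n_j|\le1\;.
\label{eq:born2}
\end{equation}
Next let $\hat Y_k=\sum_j(e_j)_k\,\vec n_j\cdot\hat{\vec\sigma}$. The
vector with components $\langle\psi|\hat Y_k|\psi\rangle$ has length at
most 1, so Eq.~(\ref{eq:W}) gives
\begin{equation}
2\sum_j\gamma_j=-\sum_kW(\hat G_k,\hat Y_k)
\le4\int d\psi\,H(\xi_\psi)=W(\hat H,\hat1)=4\;.
\label{eq:werner2}
\end{equation}
Since $\tr(\hat H\hat G_1)=2(T\vec w)_1$, Eqs.~(\ref{eq:born2}) and
(\ref{eq:werner2}) combine to give
\begin{equation}
\sum_k\tr\hat G_k^2+|\tr(\hat H\hat G_1)|
\le2\sum_j\gamma_j\bigl(\gamma_j+|\vec w\cdot\vec n_j|\bigr)\le4\;.
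\end{equation}
The left side equals $z+\frac14(8-p-q-2u)+\frac14|p-q|$. Hence
$2z\le4+u+\min(p,q)$, which implies Eq.~(\ref{eq:goal}).

For $d\ge3$ we pair each Werner strategy $\xi_\psi$ with the Born
strategy $s_\psi$ of the same pure state. Equations~(\ref{eq:W}) and
(\ref{eq:PQV}) and the Schwarz inequality give
\begin{align}
z&=-d^2\!\int d\psi\,V(\xi_\psi)\cdot V(s_\psi)
\le d^2\!\int d\psi\,
\sqrt{P(\xi_\psi)P(s_\psi)}\,\sqrt{Q(\xi_\psi)Q(s_\psi)}\nonumber\\
&\le\sqrt{W(\hat P,\hat P)\,W(\hat Q,\hat Q)}=\sqrt{(p+d)(q+d)}\;.
\label{eq:zbound}
\end{align}
Set $c=d^2-d$, so that $\tr(\hat P-\hat1)^2=c-p$ and
$\tr(\hat Q-\hat1)^2=c-q$, and let $g=\sqrt{pq}$ and
$h=\sqrt{(c-p)(c-q)}$. Two more uses of the Schwarz inequality show that
\begin{equation}
g\le c-h\;,\qquad
u=d+\tr\bigl[(\hat P-\hat1)(\hat Q-\hat1)\bigr]\ge d-h\;.
\label{eq:gh}
\end{equation}
Eliminating $p+q$ by means of $h^2=c^2-c(p+q)+g^2$, we find
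$(p+d)(q+d)=d^3+(dg^2-h^2)/(d-1)$. Thus Eq.~(\ref{eq:zbound}) implies
Eq.~(\ref{eq:goal}) whenever $\phi(g)\le0$, where
\begin{equation}
\phi(y)\equiv4d^3+\frac{4(dy^2-h^2)}{d-1}-(d^2+u+y)^2\;.
\end{equation}
At fixed $h$ and $u$, this function is convex in $y$, and
Eq.~(\ref{eq:gh}) gives
\begin{equation}
\phi(c-h)=4(d^2-h)^2-(d^2+u+c-h)^2\le0\;.
\end{equation}
If $d\ge4$, then also $\phi(0)\le4d^3-d^4\le0$. Since $0\le g\le c-h$,
convexity gives $\phi(g)\le0$.

The case $d=3$ takes more work. Here
$\phi(0.6)=110.16-2h^2-(9.6+u)^2$. This is nonpositive for $h\ge3$
because $u\ge0$. For $h=3-\delta$ with $\delta>0$, it is at most
$-7.2\delta-3\delta^2$ because $u\ge\delta$. Convexity therefore disposes
of $g\ge0.6$, and we may assume that $g<0.6$ and $\phi(g)>0$. Then
$4(p+3)(q+3)>(9+g)^2$, so $p+q>(15+6g-g^2)/4\ge3.75$. By symmetry take
$p\le q$, so that $p<0.6$. If $p\ge0.1$, we would have
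$p+q<p+0.36/p\le3.7$, a contradiction. What remains is thus the case
$p<0.1$, in which $\hat P$ is nearly of rank one.

In this case we bound the matrix elements of $\hat V$ directly. Use an
eigenbasis $|0\rangle,|1\rangle,|2\rangle$ of $\hat P$, with $P_{00}$ the
largest eigenvalue. From $p=9-\sum_iP_{ii}^2$ we have
\begin{equation}
P_{11}+P_{22}\le p/3\;,\qquad 2P_{00}P_{jj}\le p\quad(j=1,2)\;.
\label{eq:smallp}
\end{equation}
The minimum of $P$ over strategies is $\sum_M\min_oP_{M,o}\ge0$. By
shifting constants among the measurements, we can therefore make all the
coefficients $P_{M,o}$ nonnegative without changing $P$ on any strategy,
and likewise for $Q$. Let $\hat X$ be either of the two off-diagonal
Pauli operators on the span of $|0\rangle$ and $|j\rangle$, and put
$x(o|M)=\tr(\hat X\hat M_o)$. Then $\sum_ox(o|M)=0$ and
$|x(o|M)|\le(M_o)_{00}+(M_o)_{jj}$, so
$\theta_M\equiv\frac12\sum_o|x(o|M)|\le1$. It follows that
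\begin{equation}
s^\pm(o|M)=\max\{\pm x(o|M),0\}+(1-\theta_M)(M_o)_{jj}
\end{equation}
are strategies with $s^+-s^-=x$. Equation~(\ref{eq:PQV}) and the Schwarz
inequality now give
\begin{align}
|\tr(\hat V\hat X)|^2&\le\bigl[P(s^+)+P(s^-)\bigr]
\bigl[Q(s^+)+Q(s^-)\bigr]\nonumber\\
&\le\Bigl(\sum_{M,o}P_{M,o}|x(o|M)|+2P_{jj}\Bigr)(Q_{00}+3Q_{jj})\;.
\end{align}
Add these inequalities for the two choices of $\hat X$. The left sides
sum to $4|V_{0j}|^2$, where $V_{0j}$ is the vector with components
$\langle0|\hat V_k|j\rangle$. The two values of $|x(o|M)|$ sum to at most
$2\sqrt{2(M_o)_{00}(M_o)_{jj}}$. The Schwarz inequality and
Eq.~(\ref{eq:smallp}) then give
\begin{equation}
2\sum_{j=1,2}|V_{0j}|^2
\le\sum_{j=1,2}\bigl(\sqrt{2P_{00}P_{jj}}+2P_{jj}\bigr)(Q_{00}+3Q_{jj})
\le9\sqrt p+6p\;.
\end{equation}
Finally, let $\hat\Pi$ project onto the span of $|1\rangle$ and
$|2\rangle$, and let $\hat Z$ be $\hat\Pi$ or one of the three Pauli
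operators on that span. Applying Eq.~(\ref{eq:PQV}) to the Born
strategies of the two eigenvectors of $\hat Z$ in the span gives
$|\tr(\hat V\hat Z)|^2\le\tr(\hat P\hat\Pi)\tr(\hat Q\hat\Pi)\le p$. This
$2\times2$ block thus contributes at most $2p$ to $z$, and
$V_{00}=-\tr(\hat V\hat\Pi)$ contributes at most $p$. Altogether
$z\le9(\sqrt p+p)<9/2$. This establishes Eq.~(\ref{eq:goal}) and
completes the proof of the lemma.

Returning to $N$ subsystems, we claim that {\it every Bell operator
satisfies}
\begin{equation}
\sqrt{\tr\hat B^2}\le\tr\hat B\;.
\label{eq:bell}
\end{equation}
For $N=1$ the Born strategies show that $\hat B$ is positive, and the
claim follows. For $N>1$, fix a strategy $s$ for the first subsystem.
Then $B(s,\cdot,\ldots,\cdot)$ is a Bell inequality for the other
subsystems, whose total dimension we call $D'$. Expand its Bell operator
as
\begin{equation}
\hat B(s)=f(s)\,\frac{\hat1}{D'}
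+\sqrt{1-\frac1{D'}}\,\sum_kF_k(s)\hat E_k\;,
\end{equation}
where the $\hat E_k$ are an orthonormal basis of traceless Hermitian
operators. The functions $f$ and $F_k$ are linear in $s$, and the
inductive hypothesis for $\hat B(s)$ says exactly that $|F(s)|\le f(s)$.
The full Bell operator is
$\hat B=\hat f\otimes\hat1/D'+\sqrt{1-1/D'}\sum_k\hat F_k\otimes\hat E_k$.
Using the positivity of $\hat f$ in the first term below and the lemma in
the second, we get
\begin{equation}
\tr\hat B^2=\frac1{D'}\tr\hat f^2
+\Bigl(1-\frac1{D'}\Bigr)\sum_k\tr\hat F_k^2\le(\tr\hat f)^2\;.
\end{equation}
Since $\tr\hat f=\tr\hat B$, the claim is proved.

We can now obtain the LRHV model. By Eq.~(\ref{eq:bell}), the traceless
part of a Bell operator has Hilbert-Schmidt norm at most
$\sqrt{1-1/D}\,\tr\hat B$. The traceless part of a state in the
ball~(\ref{eq:ball}) has norm at most $1/\sqrt{D(D-1)}$. Therefore
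\begin{equation}
\tr(\hat\rho\hat B)\ge\frac{\tr\hat B}{D}
-\frac{\sqrt{1-1/D}}{\sqrt{D(D-1)}}\,\tr\hat B=0\;.
\end{equation}
A table of joint probabilities that is not a mixture of products of
deterministic strategies is separated from the polytope of such mixtures
by a hyperplane, i.e., by a Bell inequality. Hence the statistics of
$\hat\rho$ are such a mixture, for any finite lists of measurements.

A single model serves for all measurements at once. Let the hidden
variable $\omega_r$ of subsystem $r$ be a table that assigns an outcome
$\omega_r(M)$ to every measurement, and write
$\tilde\omega=(\omega_1,\ldots,\omega_N)$. The space of these tables is
compact in the product topology, so the set of Radon probability measures
on it is weak-$*$ compact. The measures that reproduce the statistics of
given finite lists form a closed subset, which we have just shown to be
nonempty. Finitely many such subsets always intersect, since lists can be
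merged. Some measure $\mu_{\hat\rho}$ thus belongs to all of them:
\begin{equation}
\tr\bigl(\hat\rho\,\hat M^{(1)}_{o_1}\otimes\cdots\otimes
\hat M^{(N)}_{o_N}\bigr)
=\int d\mu_{\hat\rho}(\tilde\omega)\prod_{r=1}^N
\delta_{o_r,\,\omega_r(M^{(r)})}\;.
\label{eq:model}
\end{equation}
Each outcome is fixed in advance by the table of the measured subsystem,
without reference to the measurements made elsewhere. This proves our
main result. Because Eq.~(\ref{eq:ball}) does not refer to a division
into subsystems, an NMR state in the ball also has a model for every
grouping of the spins, with arbitrary joint measurements inside each
group.

For measurements of spin components, the tables can be taken to describe
classical tops. Call $\omega_r$ a {\it top\/} if there is a unit vector
$\vec n_r$ such that the result along any direction $\vec a$ not
orthogonal to $\vec n_r$ is ${\rm sgn}(\vec a\cdot\vec n_r)$. Werner's
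strategies for spin components are tops~\cite{Werner}. The Born strategy
of a pure state with Bloch vector $\vec m$ is a mixture of tops, with
density $\max\{\vec m\cdot\vec n_r,0\}/\pi$~\cite{KS}. The proof for
$d=2$ used only Werner and Born strategies, and the tops form a closed
set of tables. The whole argument therefore holds with strategies
restricted to mixtures of tops, and it yields a measure $\mu_{\hat\rho}$
supported on tops.

The dynamics is incorporated as in Ref.~\cite{MC}, by letting each
molecule carry the parameters from which its tables are drawn. Choose a
measure $\mu_{\hat\tau}$ for every state $\hat\tau$ in the ball. The full
hidden variable is $\lambda=(\hat\tau,\tilde\omega)$. Initially
$\hat\tau=\hat\rho$, and $\tilde\omega$ is distributed according to
$\mu_{\hat\rho}$. An operation ${\cal E}$ acts by the rule
\begin{equation}
(\hat\tau,\tilde\omega)\longrightarrow
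\bigl({\cal E}(\hat\tau),\tilde\omega'\bigr)\;,\qquad
\tilde\omega'\ \mbox{drawn afresh from}\ \mu_{{\cal E}(\hat\tau)}\;.
\label{eq:update}
\end{equation}
The transition probabilities are nonnegative and depend only on
${\cal E}$ and $\lambda$. Unitary operations preserve $\tr\hat\tau^2$,
and unital channels, such as dephasing, cannot increase it. Thus
$\hat\tau$ stays in the ball, and Eq.~(\ref{eq:model}) holds exactly
after any sequence of these operations.

No model can cover a much larger range of $\epsilon$, as is shown by an
example of Laskowski, V\'ertesi, and Wie\'sniak~\cite{LVW}. Let
$\hat\rho_1$ consist of a GHZ state of three spins, with the other spins
in the state $|0\rangle$. Let $\hat{\cal M}$ be Mermin's
operator~\cite{Mermin}, which is traceless, has local bound 2, and has
value 4 in the GHZ state. Then
$\hat B=(2\cdot\hat1-\hat{\cal M})\otimes
(|0\rangle\langle0|)^{\otimes(N-3)}$ is a Bell operator, and
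$\tr(\hat\rho\hat B)=16(1-\epsilon)/2^N-2\epsilon$. For $N\ge3$, the
largest mixing parameter $\epsilon_N$ at which all the
states~(\ref{eq:pp}) are local therefore satisfies
\begin{equation}
\frac1{2^N-1}\le\epsilon_N\le\frac8{2^N+8}\;.
\label{eq:sandwich}
\end{equation}
With the best preparation allowed by Eq.~(\ref{eq:prep}), a violation is
possible once $(1+\alpha)^N\ge9$, i.e., at about $110\,000$ spins.

Entanglement appears far sooner. {\it For $N\ge40$ and}
\begin{equation}
\epsilon\ge4\sqrt L\;5^{-N/2}\;,\qquad L\equiv N\ln(16N+16)\;,
\label{eq:ent}
\end{equation}
{\it some pseudopure state is not separable.} We show this by combining a
random state with a net, in the spirit of Ref.~\cite{AS}. For
$\hat\rho_1=|\psi\rangle\langle\psi|$ define
$\hat J=\sum_\Sigma3^{|\Sigma|}
\langle\psi|\hat\Sigma|\psi\rangle\hat\Sigma$, where $\hat\Sigma$ runs
over the $4^N$ Pauli products and $|\Sigma|$ counts the factors other
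than $\hat1$. For uniformly random $\psi$, each nontrivial
$\langle\psi|\hat\Sigma|\psi\rangle^2$ has mean $1/(2^N+1)$, so
\begin{equation}
\mathbb E\,\tr(\hat\rho\hat J)=1+\epsilon\,\frac{10^N-1}{2^N+1}
\ge1+3.6\sqrt L\;5^{N/2}\;.
\label{eq:Jmean}
\end{equation}
In a product state with Bloch vectors $\vec n_r$, the expectation value
of $\hat J$ is $\langle\psi|\hat K|\psi\rangle$, where
$\hat K=\bigotimes_r(\hat1+3\vec n_r\cdot\hat{\vec\sigma})$. Up to
normalization this is the quasidistribution used in Ref.~\cite{MC}.

To bound it, let $\tan\vartheta=N^{-1/2}$, and take a maximal set of unit
vectors separated by angles of at least $\vartheta$. Comparing areas
shows that it has at most $1/\sin^2(\vartheta/4)\le16(N+1)$ members.
After they are stretched by $1/\cos\vartheta=\sqrt{1+1/N}$, their convex
hull contains the unit ball. Since $\hat K$ is affine in each $\vec n_r$,
the expectation value of $\hat J$ in any separable state is at most
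$m_\psi$, the maximum of $\langle\psi|\hat K|\psi\rangle$ over at most
$e^L$ choices of $N$ stretched vectors. For each choice,
$\tr\hat K=2^N$, $\tr\hat K^2=(20+18/N)^N\equiv v^2$, and the eigenvalues
of $\hat K$ obey $|\kappa_i|\le(4/5)^{N/2}v$. Put $\beta=\sqrt L/v$, so
that $\beta|\kappa_i|\le\frac12$ for $N\ge40$. A standard complex
Gaussian vector $\chi$ then satisfies
\begin{equation}
\mathbb E\,e^{\beta\langle\chi|\hat K|\chi\rangle}
=\prod_i(1-\beta\kappa_i)^{-1}\le e^{\beta2^N+\beta^2v^2}\;.
\end{equation}
Summing over the choices and using Jensen's inequality gives
$\mathbb E\max\langle\chi|\hat K|\chi\rangle\le2^N+2v\sqrt L$. The
direction of $\chi$ is uniform and independent of
$\langle\chi|\chi\rangle$, whose mean is $2^N$, so
\begin{equation}
\mathbb E\,m_\psi\le1+2e^{0.45}\sqrt L\;5^{N/2}<1+3.2\sqrt L\;5^{N/2}\;.
\end{equation}
Comparison with Eq.~(\ref{eq:Jmean}) shows that
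$\tr(\hat\rho\hat J)>m_\psi$ for some $\psi$, and that state is
entangled.

Reference~\cite{MC} left open whether entanglement occurs below the GHZ
threshold $\epsilon=(1+2^{N-1})^{-1}$. For three qubits it is known to
occur slightly below~\cite{Wstate}, and Eq.~(\ref{eq:ent}) shows that for
large $N$ it occurs exponentially far below. The NMR value
$\epsilon=\alpha N/2^N$ satisfies Eq.~(\ref{eq:ent}) for all $N\ge100$.
No argument based on separability, whether or not it uses a ball, can
therefore cover all pseudopure states of 100 spins.

We conclude that a pseudopure NMR experiment at this polarization, with
up to 34\,657 spins and arbitrary unitary control, cannot violate a Bell
inequality, although its states can be entangled. Temporal
inequalities~\cite{LG} are covered in the same sense as in
Ref.~\cite{MC}. The model assigns jointly distributed values to all spin
components at all stages. These values obey every such inequality, and
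they account for the ensemble readout at whatever stage it is made.
Protocols that record an earlier value in an ancilla, counted among the
$N$ spins, are reproduced as well, but in the model the recording
disturbs the spins. We make no claim about experiments that measure
individual molecules and then continue with a postselected state.

The model has limitations. It does not cover operations that take the
state out of the ball, such as cooling. The size of the NMR limit also
depends on the pseudopure form: the unaveraged thermal state, with purity
$(1+\alpha^2)^N/2^N$, lies in the ball only up to 26 spins. The measures
$\mu_{\hat\rho}$ come from a convexity argument and are not given in
closed form, and the constant in Eq.~(\ref{eq:sandwich}) is undetermined.
Finally, the rule~(\ref{eq:update}) redraws the variables of all the
spins and stores $4^N-1$ parameters. Von Selzam and Marquardt~\cite{vSM}
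have shown that exponential size is unavoidable when the hidden-variable
dynamics is required to be continuous and reversible. If pseudopure NMR
is nonclassical at these sizes, the evidence must be sought in such costs
of describing the dynamics, since Bell tests cannot supply it.

\end{document}
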